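\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\U{\mathcal{U}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\tp{\top}
\def\ep{\varepsilon}
\def\lp{\lambda_+}
\def\lm{\lambda_-}
\def\Gt{\widetilde G}
\def\HS{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\Large Extreme Eigenvalues of General Cointegration Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the squared sample canonical correlations between the increments and the lagged levels of an $N$-dimensional random walk observed up to a time $T$ proportional to $N$. Johansen's cointegration tests are based on these eigenvalues. For Gaussian increments and a cyclic modification of the test, Bykhovskaya and Gorin showed that the largest eigenvalues converge to the Airy$_1$ point process, and they predicted that Gaussianity is not needed. We prove this prediction, for any fixed number of lags, when the increments are linear images of vectors with independent entries having all moments. We obtain the same limit for Johansen's unmodified statistics with a constant or a linear trend.
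\end{abstract}

{\bf AMS Subject Classification:} 60B20, 62H20, 62M10

\vspace{.1in}

{\bf Keywords:} Cointegration, Jacobi ensemble, Tracy--Widom law, Local law.

\section{Introduction}

The squared canonical correlations between two independent Gaussian samples are the eigenvalues of a MANOVA matrix, and they form a Jacobi ensemble. In time series analysis the same quantities arise for two samples that are far from independent, namely the increments $\Delta X_t=X_t-X_{t-1}$ and the levels of a single process $X_t\in\R^N$, $0\le t\le T$. In the autoregressive model
\begin{equation}\label{var}
\Delta X_t=\mu+\Pi X_{t-k}+\sum_{j=1}^{k-1}\Gamma_j\Delta X_{t-j}+\epsilon_t ,
\end{equation}
the rank of $\Pi$ counts the cointegrating relations. Johansen's likelihood ratio tests for this rank \cite{Joh91,Joh95} are functions of the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of
\begin{equation}\label{coint}
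S_{00}^{-1}S_{01}S_{11}^{-1}S_{10}.
\end{equation}
Here $S_{ij}$ are the sample covariance matrices of the residuals of $\Delta X_t$ and $X_{t-k}$ after regression on the lagged increments and on deterministic terms. We call \eqref{coint} a \emph{general cointegration matrix} when $X_t$ is a random walk whose increments need not be Gaussian.

The classical theory keeps $N$ fixed. When $N$ and $T$ are comparable, the eigenvalues spread out according to Wachter's MANOVA density \cite{Wac80}
\[
\frac{1+\alpha}{2\pi\alpha}\,\frac{\sqrt{(x-\lm)(\lp-x)}}{x(1-x)},\qquad \lm\le x\le\lp ,
\]
where
\begin{equation}\label{edges}
\alpha=\frac{N}{T-(k-1)N},\qquad \lambda_\pm=\frac{\alpha\,(\sqrt2\pm\sqrt{1-\alpha})^2}{(1+\alpha)^2}.
\end{equation}
This was discovered by Onatski and Wang \cite{OW18} for $k=1$ and extended to general $k$ in \cite{BG23}. Convergence of the extreme eigenvalues to $\lambda_\pm$ was studied in \cite{OW19}.

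Critical values for a test require the fluctuations of the largest eigenvalues. Bykhovskaya and Gorin \cite{BG22,BG23} found them for Gaussian errors. They modified the statistic so that time becomes cyclic, and then used orthogonal invariance to couple the eigenvalues to a Jacobi ensemble. The limit is the Airy$_1$ point process. They stated the expectation that the limit persists for non-Gaussian errors with enough moments, and supported it by simulations. Their coupling uses both Gaussianity and the cyclic modification.

For independent samples the passage from Gaussian to general entries is well understood. Johnstone \cite{Jst08} found the Tracy--Widom law for the Jacobi ensemble. Erd\H os and Farrell \cite{EF13} proved a local law for general MANOVA matrices, and edge universality was obtained in \cite{HPZ16,Yan22}. These results do not apply to \eqref{coint}, in which one sample consists of the partial sums of the other.

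In this paper we prove the Airy$_1$ limit for general cointegration matrices. We treat the cyclic statistic and four of Johansen's original statistics, and we show that their largest eigenvalues agree to within much less than their fluctuations. To our knowledge the limit was not known for any of these statistics with non-Gaussian errors, nor for the original statistics with Gaussian errors.

\section{Statement of the Main Result}

Fix an integer $k\ge1$ and a constant $\gamma>0$. We assume throughout that
\begin{equation}\label{ratio}
(k+1+\gamma)N\le T\le N/\gamma ,
\end{equation}
so that $\alpha$ stays in a compact subset of $(0,\frac12)$. Let $\xi_{it}$, $1\le i\le N$, $1\le t\le T$, be independent real random variables such that
\begin{equation}\label{mom}
\E\,\xi_{it}=0,\qquad \E\,\xi_{it}^2=1,\qquad \E|\xi_{it}|^p\le C_p\quad\text{for all }p .
\end{equation}
They need not be identically distributed. With $\xi_t=(\xi_{it})_{i\le N}$, the data are
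\begin{equation}\label{walk}
X_t=X_{t-1}+\mu+\Lambda\xi_t,\qquad t=1,\dots,T,
\end{equation}
where $X_0,\mu\in\R^N$ and the invertible matrix $\Lambda$ are arbitrary.

A series $(Y_t)_{t\in I}$ in $\R^N$ consists of $N$ vectors in $\R^I$, and we write $[Y_t]$ for their span. Let $\cP_j$ be the space of polynomials in $t$ of degree less than $j$, with $\cP_0=\{0\}$.

\begin{definition}\label{stats}
For $(j_0,j_1)\in\{(0,1),(1,1),(1,2),(2,2)\}$, the \emph{Johansen statistic} of type $(j_0,j_1)$ is given by $I=\{k,\dots,T\}$ and
\[
\cW=\cP_{j_0}+\sum_{j=1}^{k-1}[\Delta X_{t-j}],\qquad \cS_0=\cW+[\Delta X_t],\qquad \cS_1=\cW+[X_{t-k}]+\cP_{j_1}.
\]
For the two types with $j_1=1$ we assume $\mu=0$.

The \emph{cyclic statistic} is given by the same formulas with $I=\{1,\dots,T\}$ and $j_0=j_1=1$, where time indices are read modulo $T$ and $X_{t-k}$ is replaced by $\widetilde X_{t-k+1}$. Here $\widetilde X_t=X_{t-1}-\frac{t-1}{T}(X_T-X_0)$ for $t\in I$, and $\mu$ is arbitrary.

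In all five cases $\lambda_1\ge\lambda_2\ge\cdots$ are the squared cosines of the principal angles between $\cS_0\ominus\cW$ and $\cS_1\ominus\cW$.
\end{definition}

The four types are the models with a restricted constant, an unrestricted constant, a restricted trend and an unrestricted trend \cite{Joh95}. The cyclic statistic is the one in \cite{BG22,BG23}. Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process, and set
\[
\sigma=\left(\frac{N(1+\alpha)\sqrt{\lp-\lm}}{2\alpha\,\lp(1-\lp)}\right)^{2/3}.
\]

\begin{theorem}\label{main}
Assume \eqref{ratio}--\eqref{walk}, fix $r\ge1$, and let $N\to\infty$.

\noindent $i)$ For each of the five statistics of Definition~\ref{stats},
\begin{equation}\label{airy}
\big(\sigma(\lambda_i-\lp)\big)_{i=1}^r\longrightarrow(\mathfrak a_i)_{i=1}^r\qquad\text{in distribution.}
\end{equation}

\noindent $ii)$ If $\lambda_i$ and $\lambda_i'$ belong to two of these statistics computed from the same data, then with probability tending to one
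\[
\max_{i\le r}|\lambda_i-\lambda_i'|\le CT^{-2/3-1/100}.
\]
\end{theorem}

In particular $\lambda_1$ has the GOE Tracy--Widom limit, and
\[
-\sigma(1-\lp)\sum_{i=1}^r\log\frac{1-\lambda_i}{1-\lp}\longrightarrow\sum_{i=1}^r\mathfrak a_i .
\]
The asymptotic critical values of \cite{BG22,BG23} are therefore valid for all five likelihood ratio statistics, without Gaussianity. As in \cite{BG23}, the null hypothesis is \eqref{var} with $\Pi=\Gamma_1=\dots=\Gamma_{k-1}=0$. We do not treat nonzero $\Gamma_j$, or dependence between the coordinates of $\xi_t$.

The limit is identified by the following known case, which follows in \cite{BG22,BG23} from the coupling and the edge asymptotics of the Jacobi ensemble. In the notation of those papers, $\mathfrak p=2$ and $\mathfrak q=T/N-k$.

\begin{theorem}[\cite{BG22} for $k=1$, \cite{BG23} for general $k$]\label{BG}
If the $\xi_{it}$ are standard Gaussian, then \eqref{airy} holds for the cyclic statistic.
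\end{theorem}

\subsection{General Approach}

We start from the method of \cite{EF13}, which builds on \cite{SB95}. There the MANOVA matrix is replaced by a more convenient matrix whose eigenvalues determine the original ones. Independent vectors are removed from it one at a time, concentration of quadratic forms gives a self-consistent equation, and the errors in that equation are controlled while the spectral parameter approaches the real axis.

The convenient matrix in \cite{EF13} relies on the independence of the two samples, so we need another one. We pass to the orthogonal complements of $\cS_0$ and $\cS_1$, which turns summation in time into differencing. The number of $\lambda_i$ above $E$ is then, up to an explicit constant, the number of positive eigenvalues of a deterministic periodic tridiagonal matrix compressed to a random subspace. Each of the $N$ series imposes $2k$ linear constraints on this subspace, independently of the other series. The resulting self-consistent equation is matrix valued, but it can be solved explicitly for every $k$.

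To control the errors, we impose the constraints one series at a time and move the spectral parameter so that the resolvent is nearly a martingale. This is a discrete form of the method of random characteristics \cite{SW19}. See \cite{AH20} for characteristics at a spectral edge, and \cite{HK26} for a Bernoulli version of the flow. It is also akin to the barrier arguments of \cite{SV13,CT18}. A single characteristic suffices for our purpose. We then replace the series by Gaussian ones, following the Green function comparison of \cite{EYY12,PY14}. Since we compare the full eigenvalue count, no rigidity estimate is needed. Finally, the five statistics differ by finitely many deterministic constraints, which we treat in the spirit of the eigenvalue sticking of \cite{KY13}.

\subsection{Conventions}

Positive constants $C,c$ depend only on $k$, $\gamma$, $r$ and the $C_p$, and $T$ is assumed large. An event holds \emph{with overwhelming probability} if its probability exceeds $1-T^{-D}$ for every fixed $D$ and large $T$, uniformly in all parameters. We write $n_+(A)$ for the number of positive eigenvalues of a real symmetric matrix, and $A|_\U$ for the compression of $A$ to a subspace $\U$. We fix $\ep=1/100$ and use the scales
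\[
\theta=T^{-1/3+\ep},\qquad \Theta=T^{-1/3+7\ep},\qquad \ell=T^{-2/3-\ep},\qquad \eta=T^{-2/3-3\ep}.
\]
The normalized series are $x_i=T^{-1/2}(\xi_{it})_{t\le T}\in\R^T$.

\section{A Compressed Tridiagonal Matrix}

Let $L$ be the cyclic lag on $\R^T$, $(Lf)_t=f_{t-1}$, and let $\nabla=I-L$. We identify $(p,q)\in\R^T\times\R^T$ with the vector in $\R^{2T}$ that has $p_t$ at site $2t-1$ and $q_t$ at site $2t$. Sites are read modulo $2T$. Let $H(p,q)=(Lq,L^\tp p)$, and let $D(s,d)$ act as multiplication by $s$ on vectors $(f,f)$ and by $d$ on vectors $(f,-f)$. Set
\[
J(s,d)=H-D(s,d),\qquad K_E=J(1,2E-1).
\]
These matrices are symmetric and periodic tridiagonal. The quadratic form of $K_E$ is
\begin{equation}\label{form}
(p,q)^\tp K_E\,(p,q)=(1-E)\,|p-q|^2-|p-Lq|^2 .
\end{equation}

For $1\le m\le 2k$ define the isometry $F_m:\R^T\to\R^{2T}$ by $F_me_t=e_{2t-2+m}$. Thus $F_{2j+1}x=(L^jx,0)$ and $F_{2j+2}x=(0,L^jx)$. To $x\in\R^T$ we attach the $2T\times2k$ matrix $\bx=(F_1x,\dots,F_{2k}x)$, and we set
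\[
\U_n=\ker\bx_1^\tp\cap\dots\cap\ker\bx_n^\tp\subset\R^{2T}.
\]
Let $\U$ be a real subspace and $J$ a complex symmetric matrix with $\im J$ negative definite. We write $G(\U,J)$ for the inverse of $J|_\U$, extended by zero on $\U^\perp$.

We now define the deterministic approximation of this resolvent at the edge. Let $\tau_*$ be the positive solution of
\[
(2-2\alpha+\alpha^2)\alpha^2\tau^4+2\alpha^2\tau^2=1-2\alpha ,
\]
and let $a_*=2\arctan(\alpha\tau_*)$ and $b_*=2\arctan\tau_*-a_*$. Then $a_*,b_*>0$ and $a_*+b_*<\pi$. Set
\[
\kappa=\frac{T}{T-(k-1)N},\qquad M_*=\kappa^{-1}J(\cos a_*,\cos b_*)^{-1}.
\]
The matrix $M_*$ is real symmetric. It has bounded norm, because $H$ is orthogonal and $\|D(\cos a_*,\cos b_*)\|\le1-c$.

\begin{theorem}\label{local}
Let $n\in\{N-1,N\}$ and let $u,v\in\R^{2T}$ be deterministic unit vectors. With overwhelming probability, $\dim\U_n=2T-2kn$, and for all $|E-\lp|\le\theta^2$ and $\eta\le\eta'\le\theta^2$ the matrix $G=G(\U_n,K_E-i\eta')$ satisfies
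\[
|u^\tp(G-M_*)v|\le\Theta,\qquad \|G\|_\HS^2\le CT^{3\ep}/\eta'^2 .
\]
\end{theorem}

Our second result concerns a smoothed count of the positive eigenvalues. Define
\[
\chi(y)=\frac12+\frac{2\arctan y-\arctan(y/2)}{\pi},\qquad \N(\U,E)=\tr\chi\big(K_E|_\U/\eta\big).
\]
The function $\chi$ increases from $0$ to $1$, and $|\chi(y)-\mathbf 1_{y>0}|\le C|y|^{-3}$. Set
\[
Y(E)=\N(\U_N,E)-T+(k+1)N .
\]

\begin{theorem}\label{compare}
Let $|E_i-\lp|\le\theta^2$ for $i\le r$, and let $f:\R^r\to\R$ be bounded by $C$ together with its derivatives up to order four. Then
\[
\big|\E f(Y(E_1),\dots,Y(E_r))-\E^{\mathrm G}f(Y(E_1),\dots,Y(E_r))\big|\le CT^{-1/20},
\]
where $\E^{\mathrm G}$ refers to standard Gaussian $\xi_{it}$.
\end{theorem}

\subsection{Resolvent of the Compressed Matrix}

The matrix $G=G(\U,J)$ is symmetric, and $\im G=G^*(-\im J)G$. Hence, if $-\im J\ge\eta'>0$,
\begin{equation}\label{ward}
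\|G\|\le1/\eta',\qquad G^*G\le\im G/\eta' .
\end{equation}
For $G'=G(\U,J')$ we have the resolvent identity
\begin{equation}\label{res}
G'=G+G'(J-J')G .
\end{equation}
Next let $\by$ be a real matrix with $m$ columns, let $\U'=\U\cap\ker\by^\tp$, and suppose that $Q=\by^\tp G\by$ is invertible. The projections of the columns of $\by$ onto $\U$ are then linearly independent, so $\dim\U'=\dim\U-m$, and
\begin{equation}\label{schur}
G(\U',J)=G-G\by\,Q^{-1}\by^\tp G .
\end{equation}
Indeed, the right side is symmetric, has its range in the complexification of $\U'$, and maps $Jv$ to $v$ for $v\in\U'$. The next lemma is the corresponding formula for $\N$.

\begin{lemma}\label{count}
Let $m\le C$, let $Q(\eta')=\by^\tp G(\U,K_E-i\eta')\by$, and let $Q_0$ be a real symmetric matrix with $\|Q_0^{-1}\|\le C$. Suppose that $Q(\eta)$ and $Q(2\eta)$ lie within a sufficiently small constant distance of $Q_0$. Let $h(Q)=\log\det(Q_0^{-1}Q)$, with $h(Q_0)=0$. Then
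\[
\N(\U',E)=\N(\U,E)-n_+(Q_0)+\frac1\pi\im\big[2h(Q(\eta))-h(Q(2\eta))\big].
\]
\end{lemma}

\begin{proof}
Let $\mathcal L(\U,\eta')=\im\tr\log(K_E|_\U-i\eta')$, with the principal logarithm. By the definition of $\chi$,
\[
\N(\U,E)=\dim\U+\pi^{-1}\big[2\mathcal L(\U,\eta)-\mathcal L(\U,2\eta)\big].
\]
The projection of $\by$ onto $\U$ has full rank, so $\im Q(\eta')$ is positive definite for every $\eta'>0$. By Jacobi's identity for complementary minors, $\det(K_E|_{\U'}-i\eta')$ is a positive multiple of $\det(K_E|_\U-i\eta')\det Q(\eta')$. Therefore
\[
\mathcal L(\U',\eta')=\mathcal L(\U,\eta')+\im\tr\log Q(\eta')
\]
holds modulo $2\pi$. Both sides are continuous in $\eta'$ and have the same limit as $\eta'\to\infty$, so they are equal.

For $\eta'\in\{\eta,2\eta\}$ the eigenvalues of $Q=Q(\eta')$ lie in the upper half plane, close to those of $Q_0$. Hence $\im\tr\log Q$ and $\pi(m-n_+(Q_0))+\im h(Q)$ are close to each other. They also agree modulo $2\pi$, so they coincide. Since $\dim\U'=\dim\U-m$, the claim follows.
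\end{proof}

For a $2T\times2T$ matrix $B$ and a $2k\times2k$ matrix $g$, define
\[
\av{B}_{mm'}=\frac1T\tr F_m^\tp BF_{m'},\qquad \T[g]=\sum_{m,m'}g_{mm'}F_mF_{m'}^\tp .
\]
These operations preserve symmetry, and
\begin{equation}\label{dual}
\E\,\bx_i^\tp B\bx_i=\av B,\qquad \frac1T\tr B\T[g]=\tr g\av B,\qquad \|\T[g]\|\le C\|g\| .
\end{equation}

\subsection{Large deviation estimates}

We use two standard facts. By Lemma B.26 of \cite{BS10}, for deterministic $B$ and every $p\ge2$,
\begin{equation}\label{quad}
\big(\E\|\bx_i^\tp B\bx_i-\av B\|^p\big)^{1/p}\le C_p'\,\|B\|_\HS/T .
\end{equation}
Also, the $N\times T$ matrix $\Xi$ with rows $x_i^\tp$ satisfies $\|\Xi\|\le C_0$ with overwhelming probability, for a constant $C_0$. This is contained in Theorem 2.10 of \cite{BEKYY14}.

\begin{lemma}\label{rough}
With overwhelming probability, $|\nabla q|\ge c|q|$ for all $q\in\ker\Xi$.
\end{lemma}

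\begin{proof}
Let $f$ be a fixed unit vector. The variables $\sqrt T\,x_i^\tp f$ are independent, with variance one and bounded fourth moments. The Paley--Zygmund and Chernoff inequalities give $\P(|\Xi f|\le c_0)\le e^{-c_0T}$ for some $c_0>0$.

Let $\mathcal F$ be the spectral subspace of $\nabla^\tp\nabla$ for $[0,\delta^2]$. Its dimension is at most $\delta T+1$, so its unit sphere has a $c_0/(2C_0)$-net with at most $C^{\delta T+1}$ points. For a small constant $\delta$, a union bound gives $|\Xi f|\ge c_0|f|/2$ for all $f\in\mathcal F$, with overwhelming probability.

Now let $q=f+f'\in\ker\Xi$ with $f\in\mathcal F$ and $f'\perp\mathcal F$. Then $c_0|f|/2\le|\Xi f'|\le C_0|f'|$, while $|\nabla q|\ge\delta|f'|$.
\end{proof}

\subsection{Self-Consistent Equation}

By \eqref{schur} and \eqref{dual}, one more series changes $G$ on average by about $-G\T[\av G^{-1}]G/T$. By \eqref{res}, subtracting $\T[\av G^{-1}]/T$ from $J$ compensates for this change. This suggests that $G(\U_N,J)$ is close to a solution $M$ of
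\begin{equation}\label{sce}
M^{-1}-\frac NT\,\T[\av M^{-1}]=J .
\end{equation}
The following computation, done in Appendix~\ref{app}, solves this equation.

\begin{lemma}\label{explicit}
Let $(a,b)$ lie in a small complex neighborhood of $(a_*,b_*)$, and set $\tau=\tan\frac{a+b}2$ and $J=J(\cos a,\cos b)$.
\begin{enumerate}
\item The matrices $J^{-1}$ and $\av{J^{-1}}^{-1}$ have bounded norm, and
\[
\T\big[\av{J^{-1}}^{-1}\big]=(k-1)J+D(\tau\sin a,\tau\sin b)+O(e^{-cT}).
\]
\item The principal submatrix of $M_*$ on the sites $0,1,\dots,2k-2$ has a bounded inverse and exactly $k$ positive eigenvalues.
\item Along the curve $a=2\arctan(\alpha\tau)$, $b=2\arctan\tau-a$, the function
\[
\mathfrak e(\tau)=\tfrac12(1+\cos b+\alpha\tau\sin b)
\]
satisfies $\mathfrak e(\tau_*)=\lp$, $\mathfrak e'(\tau_*)=0$ and $\mathfrak e''(\tau_*)\ge c$. Moreover $\alpha\tau_*^2\le1-c$.
\end{enumerate}
\end{lemma}

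We use it to construct a path that ends next to the edge. Set
\[
\eta_n=\theta^2+\theta(1-n/N),\qquad 0\le n\le N .
\]

\begin{lemma}\label{path}
There is a deterministic complex symmetric matrix $J_0$ with the following properties. With $G_0=J_0^{-1}$, $g_0=\av{G_0}$ and $\bar J_n=J_0-\frac nT\T[g_0^{-1}]$,
\[
\|G_0-M_*\|\le C\theta,\qquad \|g_0^{-1}\|\le C,\qquad \|\bar J_N-K_{\lp}\|\le C\theta^2,
\]
and $-\im\bar J_n\ge c\,\eta_n$ for $0\le n\le N$.
\end{lemma}

\begin{proof}
We take $J_0=\kappa J(\cos a,\cos b)$ with $(a,b)$ near $(a_*,b_*)$. Since $\kappa N/T=\alpha$ and $\kappa-(k-1)\alpha=1$, Lemma~\ref{explicit} gives $\bar J_N=J(s,d)+O(e^{-cT})$, where
\[
s=\cos a+\alpha\tau\sin a,\qquad d=\cos b+\alpha\tau\sin b .
\]
Regard $a$ and $\tau$ as the independent variables, with $b=2\arctan\tau-a$. We have $s-1=(\alpha\tau-\tan\frac a2)\sin a$, so at $(a_*,\tau_*)$ we get $s=1$ and $\partial_as=-\alpha\tau_*\ne0$. By the implicit function theorem, $a$ is locally an analytic function of $(s,\tau)$, and
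\[
a=2\arctan(\alpha\tau)+O(|s-1|),\qquad d=2\mathfrak e(\tau)-1+O(|s-1|).
\]
Choose $s=1+i\theta^2$ and $\tau=\tau_*-C_1\theta e^{i\pi/4}$. Then
\[
d=2\lp-1+i\,\mathfrak e''(\tau_*)C_1^2\theta^2+O(\theta^2+C_1^3\theta^3),
\]
where the implied constant does not depend on $C_1$. Fixing $C_1$ large, we obtain $\im d\ge\theta^2$. Hence $-\im\bar J_N\ge c\theta^2$ and $\|\bar J_N-K_{\lp}\|\le C\theta^2$.

Along the curve $s=1$, the derivatives
\[
\frac{da}{d\tau}=\frac{2\alpha}{1+\alpha^2\tau^2},\qquad \frac{db}{d\tau}=\frac{2(1-\alpha)(1-\alpha\tau^2)}{(1+\tau^2)(1+\alpha^2\tau^2)}
\]
are at least $c$ at $\tau_*$. Since $\im\tau\le-c\theta$ and $a_*,b_*\in(0,\pi)$, both $\im\cos a$ and $\im\cos b$ are at least $c\theta$. Thus $-\im J_0\ge c\theta$. As $\bar J_n$ is affine in $n$, the bound on $\im\bar J_n$ follows. The first two bounds follow from Lemma~\ref{explicit} and $|a-a_*|+|b-b_*|\le C\theta$.
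\end{proof}

\subsection{A bound on one step}

Fix a deterministic real unit vector $u$. Starting from $J_0$, we define recursively
\[
G_n=G(\U_n,J_n),\qquad g_n=\av{G_n},\qquad J_{n+1}=J_n-\frac1T\T[g_n^{-1}] .
\]
We follow the quantities $\tr BG_n$ for two kinds of $B$. To each kind we attach a control parameter $\omega_n$:
\[
B=\frac1TF_{m'}F_m^\tp,\quad \omega_n=\frac1{T\eta_n};\qquad\qquad B=uu^\tp,\quad \omega_n=\Psi_n:=\sqrt{\frac{\theta}{T\eta_n}} .
\]
The first kind gives the entries of $g_n$. Since $T\theta^3=T^{3\ep}$ and $\eta_n\ge\theta^2$,
\begin{equation}\label{small}
\frac1{T\eta_n}\le\Psi_n\le\theta\,T^{-3\ep/2}.
\end{equation}
We stop the recursion at the first $n\le N$ for which
\begin{equation}\label{stop}
|\tr B(G_n-G_0)|>T^\ep\omega_n
\end{equation}
holds for one of these $B$. Call this index $\nu$, and put $\nu=N+1$ if there is none. It is a stopping time for the filtration generated by $x_1,x_2,\dots$.

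For $n<\nu$ we have $\|g_n-g_0\|\le CT^\ep/(T\eta_n)=o(1)$, and so $\|g_n^{-1}\|\le C$. It follows that for $n\le\min(\nu,N)$,
\begin{equation}\label{drift}
\|J_n-\bar J_n\|\le\frac CT\sum_{j<n}\frac{T^\ep}{T\eta_j}\le\frac{CT^\ep\log T}{T\theta}=o(\theta^2).
\end{equation}
In particular $-\im J_n\ge c\,\eta_n$, so the recursion is well defined up to that index.

Since $M_*$ is real, $\|\im G_0\|\le C\theta$. By \eqref{small}, for $n<\nu$ we therefore have $u^\tp(\im G_n)u\le C\theta$ and $\tr\im G_n=T\im[(g_n)_{11}+(g_n)_{22}]\le CT\theta$. Now \eqref{ward} gives
\begin{equation}\label{apriori}
\|G_n\|\le C/\eta_n,\qquad \|G_n\|_\HS\le CT\Psi_n,\qquad |G_nu|^2\le CT\Psi_n^2 .
\end{equation}

\begin{lemma}\label{step}
Let $n<N$, and condition on $x_1,\dots,x_n$ with $n<\nu$. For each $B$ as above there is a centered random variable $A_n$, with $L^p$ norm at most $C_p''\Psi_n\omega_n$ for every $p$, such that with overwhelming probability
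\[
|\tr B(G_{n+1}-G_n)-A_n|\le T^{\ep/3}\,\Psi_n^2\,\omega_n
\]
and $\dim\U_{n+1}=\dim\U_n-2k$.
\end{lemma}

\begin{proof}
We drop the index $n$ from $G,g,\Psi,\omega$, and write $\bx=\bx_{n+1}$. Set $\delta=\T[g^{-1}]/T$ and $\Gt=G(\U_n,J_{n+1})$. Both are independent of $\bx$, and $\|\delta\|\le C/T$. By \eqref{res},
\begin{equation}\label{shift}
\Gt-G=\Gt\delta G=\Gt\delta\Gt-\Gt\delta\Gt\delta G .
\end{equation}
Since $\|\Gt\delta\|\le C/(T\eta_n)=o(1)$, the bounds \eqref{apriori} hold for $\Gt$ as well, and $\|\av\Gt-g\|\le C\Psi^2$. Define
\[
Q=\bx^\tp\Gt\bx,\qquad Z=Q-\av\Gt,\qquad R=\av{\Gt B\Gt},\qquad Z_B=\bx^\tp\Gt B\Gt\bx-R .
\]
For both kinds of $B$, \eqref{apriori} and \eqref{small} give
\[
\|R\|\le C\Psi^2\le C\omega,\qquad \frac{\|\Gt B\Gt\|_\HS}T\le C\Psi\omega,\qquad |\tr B\Gt\delta\Gt\delta G|\le\frac{C\Psi^2}{T\eta_n}\le C\Psi^2\omega .
\]
By \eqref{quad}, $Z$ and $Z_B$ are centered, with $L^p$ norms of order $\Psi$ and $\Psi\omega$, respectively. So with overwhelming probability $\|Z\|\le T^{\ep/8}\Psi$ and $\|Z_B\|\le T^{\ep/8}\Psi\omega$. On this event $Q$ is invertible, and
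\[
Q^{-1}=g^{-1}-g^{-1}Zg^{-1}+O(T^{\ep/4}\Psi^2).
\]
By \eqref{dual} we have $\tr B\Gt\delta\Gt=\tr g^{-1}R$. Hence \eqref{schur} and \eqref{shift} yield
\begin{align*}
\tr B(G_{n+1}-G)&=\tr g^{-1}R-\tr Q^{-1}(R+Z_B)+O(\Psi^2\omega)\\
&=\tr g^{-1}Zg^{-1}R-\tr g^{-1}Z_B+O(T^{\ep/4}\Psi^2\omega).
\end{align*}
The first two terms on the last line define $A_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}

The sequence $\eta_j$ decreases in steps of $\theta/N$, and $\omega_j$ is proportional to $\eta_j^{-1}$ or to $\eta_j^{-1/2}$. Comparison with an integral gives
\[
\sum_{j<n}\Psi_j^2\,\omega_j\le C\omega_n,\qquad \sum_{j<n}\Psi_j^2\,\omega_j^2\le C\omega_n^2 .
\]
By the Burkholder and Minkowski inequalities, the martingale $\sum_{j<n}\mathbf 1_{j<\nu}A_j$ has $L^p$ norm of order $\omega_n$ for every $p$. Lemma~\ref{step} and a union bound show that, with overwhelming probability,
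\[
|\tr B(G_{\min(n,\nu)}-G_0)|\le T^{\ep/2}\omega_n\qquad\text{for all $n\le N$ and all $B$.}
\]
If $\nu\le N$, then the case $n=\nu$ contradicts \eqref{stop}. Thus $\nu=N+1$ with overwhelming probability, and Lemma~\ref{step} also gives the dimension of $\U_n$.

Now let $n\in\{N-1,N\}$, so that $\theta^2\le\eta_n\le2\theta^2$. By \eqref{small}, \eqref{apriori} and Lemma~\ref{path},
\[
|u^\tp(G_n-M_*)u|\le C\theta,\qquad |G_nu|^2\le C/\theta,\qquad \|G_n\|_\HS^2\le CT/\theta .
\]
Let $J'=K_E-i\eta'$ and $G=G(\U_n,J')$. Lemma~\ref{path} and \eqref{drift} give $\|J_n-J'\|\le C\theta^2$. By \eqref{res} and $\|G\|\le1/\eta'$, every vector $v$ satisfies $|Gv|\le C(\theta^2/\eta')|G_nv|$. Therefore $\|G\|_\HS^2\le CT\theta^3/\eta'^2$, which is the second claim. Using \eqref{res} once more,
\[
|u^\tp(G-G_n)u|\le C\theta^2\,|Gu|\,|G_nu|\le C\theta^3/\eta'\le CT^{-1/3+6\ep}.
\]
These bounds hold on one event for all $E$ and $\eta'$. The first claim follows by polarization. \qed

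\subsection{Proof of Theorem~\ref{compare}}

We replace the $N$ series by Gaussian ones, one at a time. All intermediate arrays satisfy \eqref{mom}. Since $N\Theta^4\le T^{-1/3+28\ep}\le T^{-1/20}$, it is enough to show that one replacement changes the expectation by $O(\Theta^4)$.

Let $x$ be the series being replaced, and let $\U$ be the subspace defined by the other $N-1$ series. Consider the $2r$ matrices $G=G(\U,K_{E_i}-i\eta')$ with $i\le r$ and $\eta'\in\{\eta,2\eta\}$. By Theorem~\ref{local} and a union bound, with overwhelming probability all of them satisfy
\begin{equation}\label{good}
\max_{j,j'}|(G-M_*)_{jj'}|\le\Theta,\qquad \|G\|_\HS\le T\Theta .
\end{equation}
We condition on the other series and assume \eqref{good}.

For each $G$ write $\bx^\tp G\bx=\av G+Z$. The matrix $\av G$ is within $C\Theta$ of the real matrix $Q_0=\av{M_*}$, whose inverse is bounded by Lemma~\ref{explicit}. By \eqref{quad}, $Z$ has $L^p$ norms of order $\Theta$. So Lemma~\ref{count} applies with overwhelming probability, and it expresses $f(Y(E_1),\dots,Y(E_r))$ as $\Phi(W)$. Here $W$ lists the real and imaginary parts of the entries of the $2r$ matrices $Z$. The function $\Phi$ does not depend on $x$. After cutting it off outside a fixed small ball, we may assume that it is bounded with four bounded derivatives.

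Each coordinate of $W$ has the form $x^\tp Ax-\tr A/T$, where $A$ is the real or the imaginary part of some $F_m^\tp GF_{m'}$. We call the coordinate real or imaginary accordingly. By \eqref{good},
\[
|A_{tt'}|\le C,\qquad \|A\|_\HS\le T\Theta ,
\]
and $|A_{tt'}|\le\Theta$ if the coordinate is imaginary.

We expand $\Phi$ at zero to third order. The remainder has expectation $O(\Theta^4)$, and the first order terms have expectation zero. It remains to compare the second and third order terms for $x$ and for a Gaussian vector.

\emph{Second order.} Write $\xi_t$ for the entries of $\sqrt T\,x$. The covariance of two coordinates differs from its Gaussian value by
\[
\frac1{T^2}\sum_t(\E\xi_t^4-3)A_{tt}A'_{tt}.
\]
This is $O(\Theta/T)$ if at least one coordinate is imaginary. If both are real, it is $O(1/T)$, but then the Taylor coefficient is $O(\Theta)$. Indeed, the function $h$ of Lemma~\ref{count} is analytic near $Q_0$ and real on real matrices. So the first and second derivatives of $\im h$ at $\av G$ in real directions are $O(\Theta)$, and the chain rule gives the same bound for $\Phi$.

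\emph{Third order.} The coordinates are centered, so a third moment equals the joint cumulant. Expand it in cumulants of the $\xi_t$. The result is a sum over those partitions of the six factors $\xi$ that have no singletons and connect the three quadratic forms. Pairings contribute the same amount as in the Gaussian case. The partition with one block contributes $O(T^{-2})$. Every other partition has two blocks, with indices $t$ and $t'$. By connectedness, one of the three matrices has an index in each block. Bounding the entries of the other two by $C$, we see that the contribution is at most
\[
\frac C{T^3}\sum_{t,t'}|A_{tt'}|\le\frac{C\|A\|_\HS}{T^2}\le\frac{C\Theta}T .
\]
Since $\Theta/T\le\Theta^4$, the proof is complete. \qed

\section{General Cointegration Matrices}

We now return to the statistics of Definition~\ref{stats}. Vectors in $\R^I$ are extended by zero to $\R^T$. Let $\mathcal V\subset\R^T$ be the orthogonal complement of the vectors $L^jx_i$ with $0\le j<k$ and $i\le N$, so that $\U_N=\mathcal V\times\mathcal V$. For a Johansen statistic, set
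\begin{align*}
\cY_0&=\{y\in\mathcal V:\ y_1=\dots=y_{k-1}=0,\ y\perp\cP_{j_0}\},\\
\cY_1&=\{q\in\mathcal V:\ q_T=q_1=\dots=q_{k-1}=0,\ q\perp\cP_{j_1-1}\}.
\end{align*}
For the cyclic statistic, set $\cY_0=\cY_1=\{y\in\mathcal V:y\perp\cP_1\}$. In all cases let
\[
\U^*=\{(p,q):\ p-q\in\cY_0,\ q\in\cY_1\},\qquad n(E)=\#\{i:\lambda_i>E\}.
\]

\begin{lemma}\label{inertia}
We have $\dim\U^*=2|I|-\dim\cS_0-\dim\cS_1$, and for $0<E<1$,
\[
n_+(K_E|_{\U^*})=n(E)+|I|-\dim\cS_0-\dim\cS_1+\dim\cW .
\]
\end{lemma}

\begin{proof}
Complements are taken in $\R^I$. We have $\cS_0^\perp=\cY_0$, because $\Lambda$ is invertible and either $\mu=0$ or $\cS_0$ contains the constants. We claim that $\nabla$ maps $\cY_1$ bijectively onto $\cS_1^\perp$.

For a Johansen statistic, $\cS_1=\cP_{j_1}+\sum_{j=1}^k[X_{t-j}]$. Every $y\in\R^I$ orthogonal to the constants equals $\nabla q$ for a unique $q$ supported in $\{k,\dots,T-1\}$. Summation by parts gives
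\[
\sum_{t\in I}y_tX_{t-j}=-\sum_tq_t\,\Delta X_{t-(j-1)}\quad(1\le j\le k),\qquad \sum_{t\in I}t\,y_t=-\sum_tq_t .
\]
Since $\mu=0$ unless $j_1=2$, the claim follows.

For the cyclic statistic, $\widetilde X_{t+1}-\widetilde X_t=\Delta X_t-(X_T-X_0)/T$ holds for all $t$ modulo $T$. Hence $\cS_1=\cP_1+\sum_{j=0}^{k-1}[\widetilde X_{t-j}]$. We write $y\perp\cP_1$ uniquely as $\nabla q$ with $q\perp\cP_1$ and sum by parts in the same way. This proves the claim, and with it the dimension formula.

Let $P$ be the orthogonal projection onto $\cS_1^\perp$, and let $y=p-q$. Then $p-Lq=y+\nabla q$, so the form \eqref{form} on $\U^*$ equals
\[
|Py|^2-E|y|^2-|Py+\nabla q|^2 .
\]
The variables $y\in\cS_0^\perp$ and $Py+\nabla q\in\cS_1^\perp$ are linear coordinates on $\U^*$. Thus $n_+(K_E|_{\U^*})$ is the number of eigenvalues of $P|_{\cS_0^\perp}$ that exceed $E$.

Two subspaces and their complements have the same principal angles in $(0,\pi/2)$. So the number of these eigenvalues in $(E,1)$ is $n(E)-\dim(\cS_0\cap\cS_1)+\dim\cW$. The eigenvalue $1$ has multiplicity
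\[
\dim(\cS_0^\perp\cap\cS_1^\perp)=|I|-\dim\cS_0-\dim\cS_1+\dim(\cS_0\cap\cS_1).
\]
Adding the two numbers completes the proof.
\end{proof}

The variable $Y(E)$ does not depend on the choice of statistic. The next lemma shows that it counts the eigenvalues of each of them.

\begin{lemma}\label{sandwich}
For each of the five statistics, with overwhelming probability,
\[
n(E+C\ell)-T^{-\ep}\le Y(E)\le n(E-C\ell)+T^{-\ep}\qquad\text{for all }|E-\lp|\le\theta^2 .
\]
\end{lemma}

\begin{proof}
Let $f_0,f_1$ be an orthonormal basis of $\cP_2\subset\R^T$ with $f_0$ constant, and put $f^\pm=(f,\pm f)/\sqrt2$. Then $\U^*=\U_N\cap\ker\by^\tp$ for a deterministic matrix $\by$. For the cyclic statistic its columns are $f_0^+$ and $f_0^-$. For a Johansen statistic they are
\[
e_0,\dots,e_{2k-2};\qquad f_j^-\ \ (0\le j<j_0);\qquad f_0^+\ \ (\text{if }j_1=2).
\]

We first find the signature of $Q_0=\by^\tp M_*\by$. Both $|\nabla f_j|$ and the entries of $f_j$ are $O(T^{-1/2})$. Hence $Hf_j^\pm=\pm f_j^\pm+O(T^{-1/2})$, and
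\[
M_*f_j^+=\frac{f_j^+}{\kappa(1-\cos a_*)}+O(T^{-1/2}),\qquad M_*f_j^-=\frac{-f_j^-}{\kappa(1+\cos b_*)}+O(T^{-1/2}).
\]
Up to $O(T^{-1/2})$, the matrix $Q_0$ is thus block diagonal. It has a positive entry for $f_0^+$, a negative entry for each $f_j^-$, and, for a Johansen statistic, the block described in part 2 of Lemma~\ref{explicit}. Therefore $\|Q_0^{-1}\|\le C$, and
\[
n_+(Q_0)=k+j_1-1\quad\text{(Johansen)},\qquad n_+(Q_0)=1\quad\text{(cyclic)}.
\]

From now on we work on the event of Lemma~\ref{rough} and the events of Theorem~\ref{local} for the columns of $\by$. Lemma~\ref{count} gives
\begin{equation}\label{a}
\N(\U^*,E)=\N(\U_N,E)-n_+(Q_0)+O(\Theta).
\end{equation}
Also, $\dim\U^*$ equals $2T-2kN$ minus the number of columns of $\by$. By Lemma~\ref{inertia}, this says that $\dim\cS_0+\dim\cS_1=2kN+j_0+j_1$. Hence the trivial bounds $\dim\cS_0\le kN+j_0$ and $\dim\cS_1\le kN+j_1$ are both equalities, and then $\dim\cW=(k-1)N+j_0$. In all five cases Lemma~\ref{inertia} now reads
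\begin{equation}\label{b}
n_+(K_E|_{\U^*})=n(E)+T-(k+1)N-n_+(Q_0),\qquad 0<E<1 .
\end{equation}

It remains to remove the smoothing. Let $h_j$ be the eigenvalues of $K_E|_{\U^*}$. By the properties of $\chi$,
\begin{equation}\label{c}
\#\{h_j>\ell\}-\mathcal E\le\N(\U^*,E)\le\#\{h_j>-\ell\}+\mathcal E,
\end{equation}
where
\[
\mathcal E=C\sum_{|h_j|\ge\ell}\frac{\eta^3}{|h_j|^3}\le\frac{C\eta^3}{\ell}\,\|G(\U^*,K_E-i\ell)\|_\HS^2 .
\]
By \eqref{schur}, this resolvent differs from $G(\U_N,K_E-i\ell)$ by a matrix of bounded rank, and the norm of the difference is at most $2/\ell$. Theorem~\ref{local} then gives $\mathcal E\le C(\eta/\ell)^3T^{3\ep}=CT^{-3\ep}$.

Finally, for $(p,q)\in\U^*$ we have $q\in\ker\Xi$ and $\nabla q=(p-Lq)-(p-q)$. Lemma~\ref{rough} implies
\[
|p|^2+|q|^2\le C\big(|p-q|^2+|p-Lq|^2\big).
\]
By \eqref{form}, on $\U^*$ the form of $K_E-\ell$ is therefore bounded below by a positive multiple of the form of $K_{E+C\ell}$. Likewise the form of $K_E+\ell$ is bounded above by a positive multiple of the form of $K_{E-C\ell}$. Consequently
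\[
\#\{h_j>\ell\}\ge n_+(K_{E+C\ell}|_{\U^*}),\qquad \#\{h_j>-\ell\}\le n_+(K_{E-C\ell}|_{\U^*}).
\]
Combining this with \eqref{a}--\eqref{c} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $s_1,\dots,s_r\in\R$ and put $E_i=\lp+s_i/\sigma$. Since $\sigma$ is of order $T^{2/3}$, we have $|E_i-\lp|\le\theta^2$ and $\sigma\ell\to0$. Let $\phi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\frac23]$ and to $1$ on $[-\frac13,\infty)$. Set
\[
V=\prod_{i=1}^r\phi\big(Y(E_i)-i\big).
\]
The events $\{\lambda_i>E\}$ and $\{n(E)\ge i\}$ coincide. So for each statistic Lemma~\ref{sandwich} gives
\[
\P(\lambda_i>E_i+C\ell,\ i\le r)-o(1)\le\E V\le\P(\lambda_i>E_i-C\ell,\ i\le r)+o(1).
\]
Apply this first to Gaussian data and the cyclic statistic. Theorem~\ref{BG} shows that $\E^{\mathrm G}V\to\P(\mathfrak a_i>s_i,\ i\le r)$ at every continuity point $(s_1,\dots,s_r)$ of the limit. By Theorem~\ref{compare}, $\E V$ has the same limit. Applying the two inequalities to the given data and the given statistic, with the $s_i$ shifted by arbitrarily small amounts, proves $i)$.

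For $ii)$, part $i)$ shows that with probability tending to one all $\lambda_i$ and $\lambda_i'$ with $i\le r$ lie within $\theta^2$ of $\lp$. Suppose that $\lambda_i>\lambda_i'+3C\ell$, with $C$ from Lemma~\ref{sandwich}, and let $E$ be the midpoint of $\lambda_i$ and $\lambda_i'$. That lemma gives $Y(E)\ge i-T^{-\ep}$ from the first statistic and $Y(E)\le i-1+T^{-\ep}$ from the second. This is a contradiction, and exchanging the two statistics proves $ii)$.
\end{proof}

\appendix
\section{Computing $J^{-1}$ and $\lp$}\label{app}

We prove Lemma~\ref{explicit}. All bounds are uniform because $\alpha$ ranges over a compact set. Put $\varphi=(a+b)/2$, $\psi=(b-a)/2$, $z=\cos\varphi\cos\psi$ and $w=\sin\varphi\sin\psi$. Then $\cos a=z+w$ and $\cos b=z-w$. Thus $J$ has diagonal entries $-z$, and $J_{j,j+1}$ equals $-w$ for odd $j$ and $1$ for even $j$. It has a bounded inverse, since $|\cos a|,|\cos b|\le1-c$.

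We first consider the same matrix on $\mathbb Z$. Set
\[
m_0=\frac{\cos\varphi\cos\psi}{\sin a\sin b},\qquad \rho_j=\frac{\tan\psi}{\tan\varphi}\ \ (j\text{ odd}),\qquad \rho_j=\frac{\cos\psi}{\cos\varphi}\ \ (j\text{ even}).
\]
Let $M$ be the symmetric matrix with $M_{jj}=m_0$ and $M_{jj'}=m_0\rho_j\cdots\rho_{j'-1}$ for $j<j'$. The equation $JM=I$ amounts to the three elementary identities
\[
-w-z\rho_1+\rho_1\rho_2=0,\qquad 1-z\rho_2-w\rho_1\rho_2=0,\qquad m_0(\rho_2-z-w\rho_1)=1 .
\]
At $(a_*,b_*)$ we have $|\psi|<\varphi<\pi/2$, and hence
\[
m_0>0,\qquad |\rho_1|<1<\rho_2,\qquad |\rho_1\rho_2|=|\sin\psi|/\sin\varphi<1 .
\]
So $M$ decays exponentially for $(a,b)$ near $(a_*,b_*)$, and the inverse of $J$ on $2T$ sites is the periodization of $M$. In particular $\av{J^{-1}}=M_{[1,2k]}+O(e^{-cT})$, where $M_{[j,j']}$ denotes the principal submatrix on an interval.

Gaussian elimination gives
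\begin{equation}\label{markov}
m_0\,M_{[j,j']}^{-1}=e_je_j^\tp+\sum_{l=j}^{j'-1}N_l,\qquad N_l=\frac{(e_{l+1}-\rho_le_l)(e_{l+1}-\rho_le_l)^\tp}{1-\rho_l^2}.
\end{equation}
This inverse is bounded for intervals of bounded length. At $(a_*,b_*)$ it has exactly one negative eigenvalue for each even $l\in[j,j'-1]$. For the interval $[0,2k-2]$ this leaves $k$ positive eigenvalues, which proves part 2.

Since $JM=I$, the interior rows of $M_{[j,j']}^{-1}$ are rows of $J$. Thus \eqref{markov} implies $m_0J=\sum_lN_l$. The matrix $\T[g]$ is the sum of the copies of $g$ placed on the intervals $[2t-1,2t+2k-2]$. Each such interval contributes $k$ terms $N_l$ with odd $l$ and $k-1$ terms with even $l$. Therefore
\[
\T\big[M_{[1,2k]}^{-1}\big]=(k-1)J+\frac1{m_0}\sum_{l\text{ odd}}(e_le_l^\tp+N_l).
\]
By \eqref{markov}, the last term is the direct sum of $T$ copies of $M_{[1,2]}^{-1}$. The eigenvalues of $M_{[1,2]}$ on $(1,1)$ and $(1,-1)$ are
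\[
m_0(1+\rho_1)=\frac1{\tau\sin a},\qquad m_0(1-\rho_1)=\frac1{\tau\sin b}.
\]
The last term is thus $D(\tau\sin a,\tau\sin b)$, which proves part 1.

For part 3, let $x=\alpha\tau^2$. On the given curve $\tan(b/2)=(1-\alpha)\tau/(1+x)$, so
\[
\mathfrak e=\frac{1+\alpha\tau\tan(b/2)}{1+\tan^2(b/2)}=\frac{\alpha(1+x)(1+(2-\alpha)x)}{(\alpha+x)(1+\alpha x)},
\]
and
\[
\frac{d\mathfrak e}{dx}=\alpha(1-\alpha)\,\frac{(2-2\alpha+\alpha^2)x^2+2\alpha x-(1-2\alpha)}{(\alpha+x)^2(1+\alpha x)^2}.
\]
The numerator is increasing for $x>0$, negative at $0$ and positive at $1$. Its zero $x_*=\alpha\tau_*^2$ therefore lies in $(0,1)$ and is a nondegenerate minimum of $\mathfrak e$.

The minimal value $\lambda$ is less than $\mathfrak e(0)=1$, and $x_*$ is a double root of
\[
\alpha(2-\alpha-\lambda)x^2+\big(\alpha(3-\alpha)-(1+\alpha^2)\lambda\big)x+\alpha(1-\lambda)=0 .
\]
The discriminant of this equation is $(1-\alpha^2)^2(\lambda-\lm)(\lambda-\lp)$, with $\lambda_\pm$ from \eqref{edges}. Since the double root is positive,
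\[
\lambda>\frac{\alpha(3-\alpha)}{1+\alpha^2}>\frac{\alpha(3-\alpha)}{(1+\alpha)^2}=\frac{\lm+\lp}2 .
\]
Hence $\lambda=\lp$. \qed

\end{document}
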